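# The exact coverage rate of the bootstrap for the targeted highly adaptive lasso

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cai and van der Laan proved that the nonparametric bootstrap is consistent for the targeted highly adaptive lasso estimator (HAL-TMLE), and asked for finite-sample bounds on its coverage. Under their model assumptions, with no density condition on the data, we bound the coverage error by $Cn^{-1/6}(\log n)^{(2d-1)/3}$ in dimension $d\ge2$ and by $Cn^{-1/6}$ for $d=1$. For one-sided bounds this rate, including the logarithm, is minimax optimal under these assumptions. For the integrated squared density we find the leading error term. There the bootstrap recovers a fraction of the second-order bias that is at least $\sqrt2-1$ but bounded away from $1$.

## 1. Known and new results

Put $\gamma=0$ if $d=1$ and $\gamma=d-\frac12$ if $d\ge2$, and let
$$\rho_n=n^{-2/3}(\log en)^{2\gamma/3},\qquad \Delta_n=\sqrt n\,\rho_n .$$

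**Previous results.**

- Cai and van der Laan [1, Theorem 4] prove bootstrap consistency, with linearization remainder $O_P(n^{-1/2-1/(2d+4)})$. A data-driven variation bound must exceed the true variation norm with probability tending to one.
- Bibaut and van der Laan [2] bound the excess risk of HAL by $O_P(n^{-2/3}(\log n)^{4(d-1)/3})$. As noted in [1], such a bound improves the remainder for the original sample. Their entropy estimate assumes a bounded Lebesgue density, which the resampling distribution lacks.
- Fang, Guntuboyina and Sen [3] obtain the logarithmic exponent $(2d-1)/3$ for Gaussian least squares on a lattice.
- Tang and Westling [4] and Lin and Han [5] prove bootstrap consistency for general debiased estimators. Qiu [6] bounds the coverage error of Wald intervals in randomized trials. Cattaneo and Jansson [7] compute bootstrap biases of kernel estimators of the average density.

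I know of no earlier coverage rate, upper or lower, for the HAL-TMLE bootstrap.

**New results.**

1. Theorem 1 gives remainder $\rho_n$ for the estimator and its bootstrap, with exponential tails, and coverage error $\Delta_n$. It allows arbitrary data distributions and improves the logarithmic exponent of [2] for every $d\ge2$. A cross-validated variation bound need not exceed the true norm.
2. Theorem 2 shows that under the same assumptions no estimator has a smaller remainder order, and no root-$n$ confidence bound has a smaller order of coverage error.
3. Theorem 3 shows that the order $\Delta_n$ is attained at a fixed distribution for the integrated squared density. It compares the leading errors of the Wald bound and two bootstrap bounds.

The lower bounds concern each endpoint of an interval separately. For $d\ge3$ they use a recent entropy theorem of Bilyk, Neumayer and Ullrich [8], stated in Section 5. Theorem 1 does not use it.

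## 2. Statements

The functions of finite sectional variation on $[0,1]^d$ are those of the form $f(x)=\int 1\{x\ge t\}\,d\mu(t)$ for a finite signed measure $\mu$. The norm $\|f\|_v$ is the total variation of $\mu$; see [1, (5)]. We have $\|f\|_\infty\le\|f\|_v$. Also $\|fg\|_v\le\|f\|_v\|g\|_v$, because an intersection of orthants is an orthant.

Let $\mathcal V=\{f:\|f\|_v\le1\}$. Rounding $t$ down to dyadic grids shows that $\mathcal V$ is pointwise separable, so the suprema below are measurable.

Let $P_n$ be the empirical measure of $n$ i.i.d. observations $O_i\sim P$ in $[0,1]^d$. Let $P_n^\#$ be the empirical measure of $n$ draws from $P_n$. The symbol $\tilde P$ denotes either one, and $\|f\|_P^2=Pf^2$.

### 2.1 The upper bound

Let $\theta\in\Theta$ be a nuisance parameter with true value $\theta_0$, loss $L_\theta$, canonical gradient $D_\theta$ and target $\Psi(\theta)$. Write
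$$\ell_\theta=L_\theta-L_{\theta_0},\quad \mathcal E(\theta)=P\ell_\theta,\quad D_0=D_{\theta_0},\quad \psi_0=\Psi(\theta_0),\quad \sigma^2=PD_0^2 .$$
Assume that for some $B$ and all $\theta\in\Theta$,
$$\begin{gathered}\|L_\theta\|_v\le B,\qquad \|D_\theta\|_v\le B,\\ \max\{P\ell_\theta^2,\ P(D_\theta-D_0)^2,\ |\Psi(\theta)-\psi_0+PD_\theta|\}\le B\,\mathcal E(\theta).\end{gathered}\tag{A}$$
These are conditions (2), (4), (8) and (9) of [1], written for $\theta=(Q,G)$ and $L_\theta=L_1(Q)+L_2(G)$. They imply $PD_0=0$.

Let $\theta_n$ be the HAL fit and $\theta_n^*$ its targeted update. Let $\theta_n^\#,\theta_n^{\#*}$ be their bootstrap versions. We use only the following properties, with a tolerance $s$:
$$\max\{P_n\ell_{\theta_n},\ P_n(L_{\theta_n^*}-L_{\theta_n}),\ P_n^\#(L_{\theta_n^\#}-L_{\theta_n}),\ P_n^\#(L_{\theta_n^{\#*}}-L_{\theta_n^\#})\}\le s,\tag{H1}$$
$$|P_nD_{\theta_n^*}|\le s,\qquad |P_n^\#D_{\theta_n^{\#*}}|\le s.\tag{H2}$$
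Exact risk minimization over $\Theta$ gives (H1) with $s=0$, also when the bootstrap fit keeps only the knots of $\theta_n$. Solving the score equations gives (H2) with $s=0$.

Put $\psi_n=\Psi(\theta_n^*)$ and $\sigma_n^2=P_nD_{\theta_n^*}^2$. Define $\psi_n^\#,\sigma_n^\#$ likewise from $\theta_n^{\#*}$ and $P_n^\#$. Let
$$R_n=\psi_n-\psi_0-P_nD_0,\qquad R_n^\#=\psi_n^\#-\psi_n-(P_n^\#-P_n)D_0,$$
$$T_n=\sqrt n(\psi_n-\psi_0)/\sigma_n,\qquad T_n^\#=\sqrt n(\psi_n^\#-\psi_n)/\sigma_n^\#,$$
where division by zero gives zero.

Let $F_n$ be the distribution function of $T_n$. Let $F_n^\#$ be that of $T_n^\#$ given the data, with quantiles $q_\alpha$. Write $\Phi,\varphi,z_\alpha$ for the standard normal distribution function, density and quantiles. The Wald, bootstrap-$t$ and percentile-type upper bounds of level $\alpha$ are
$$U_\alpha^W=\psi_n+\frac{z_\alpha\sigma_n}{\sqrt n},\qquad U_\alpha^t=\psi_n-\frac{q_{1-\alpha}\sigma_n}{\sqrt n},\qquad U_\alpha^p=\psi_n+\frac{q_\alpha\sigma_n}{\sqrt n}.$$
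The interval of [1, §3.3] is $[U^p_{0.025},U^p_{0.975}]$.

**Theorem 1.** *Assume (A) and let $s\ge\rho_n$. The following hold with $C=C(B,d)$.*

*(a) There is an event of probability at least $1-2e^{-ns}$, not depending on the estimators, with the following property. On it, (H1) implies that all four estimators have $\mathcal E\le Cs$, and (H1)–(H2) imply*
$$|R_n|+|R_n^\#|\le Cs .$$

*(b) Suppose $\sigma^2\ge1/B$ and (H1)–(H2) hold with probability at least $1-\pi$. Put $\eta=\sqrt n\,s+\sqrt\pi$. Then $\|F_n-\Phi\|_\infty\le C\eta$. With probability at least $1-C\eta$, also $\|F_n^\#-\Phi\|_\infty\le C\eta$. For each of the three bounds,*
$$\sup_{0<\alpha<1}|\mathbb P(\psi_0\le U_\alpha)-\alpha|\le C\eta ,$$
*and likewise for the event $\psi_0<U_\alpha$.*

*(c) Let $(\Theta_k)$ be any family of subsets of $\Theta$, one of which contains $\theta_0$. Choose $\hat k$ by $V$-fold cross-validation of the empirical risk minimizers over these sets, with folds of size at least $n/(2V)$. Let $\theta_n$ minimize $P_nL$ over any data-dependent subset of $\Theta$ containing $\Theta_{\hat k}$. Then $P_n\ell_{\theta_n}\le C\rho_n$ with probability at least $1-Ce^{-n\rho_n}$, where $C$ now also depends on $V$.*

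Thus the coverage error is $O(\Delta_n)$ whenever the score equations are solved to accuracy $O(\rho_n)$. The bound is uniform over distributions with a common $B$. By (c), it covers the cross-validated variation bound and every larger bound in the model, including the plateau selector of [1]. The hypotheses of [1, Theorem 4] give $s=o(n^{-1/2})$ and $\pi\to0$, so bootstrap consistency under those hypotheses is a special case.

### 2.2 Lower bounds

Both lower bounds use density models. Let $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to Lebesgue measure. Let $\mathbb H$ be the space of mean-zero functions in $L^2[0,1]^d$, and let $\mathcal V_0=\{f\in\mathcal V:\int f=0\}$. Let $P_f$ have density $1+f$, and set
$$\mathcal M=\{P_f:f\in\tfrac14\mathcal V_0\},\qquad \Theta=\tfrac12\mathcal V_0,\qquad L_f=\|f\|^2-2f .$$
Up to a constant, this is the squared-error loss of [1, §5.2]. As in [1], the parameter space is enlarged to leave room for targeting.

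Call $\Psi:\mathbb H\to\mathbb R$ *smooth* if it has a Lipschitz Fréchet gradient $f\mapsto\dot\Psi_f\in\mathbb H$ with $\sup_{f\in\Theta}\|\dot\Psi_f\|_v<\infty$. Its canonical gradient is $D_f=\dot\Psi_f-P_f\dot\Psi_f$. The estimators are as follows.

- The fit $f_n$ minimizes $P_nL$ over $\frac14\mathcal V_0$ to within $1/n$.
- The update $f_n^*$ minimizes $P_nL$ over $f_n+t\dot\Psi_{f_n}$, $|t|\le t_0$. The constant $t_0>0$ is small enough that this segment lies in $\Theta$.
- A *refit* is any $f_n^\#\in\frac14\mathcal V_0$ with $P_n^\#L_{f_n^\#}\le P_n^\#L_{f_n}+1/n$. It is *full* if it minimizes $P_n^\#L$ over $\frac14\mathcal V_0$ to within $1/n$. It is targeted in the same way, using $P_n^\#$.

By Lemma 3 below, Theorem 1 applies to these estimators with $\eta=O(\Delta_n)$.

**Theorem 2.** *For each $d$ there is a smooth $\Psi$, not depending on $n$, such that (A) and $\sigma^2\ge1/B$ hold throughout $\mathcal M$ with one constant $B$, and the following statements hold.*

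*(a) There is $c>0$ such that, for all large $n$, every estimator $\hat\psi$ satisfies*
$$\sup_{P\in\mathcal M}\mathbb P(|\hat\psi-\psi_0-P_nD_0|\ge c\rho_n)\ge1/3 .$$

*(b) For each $W>0$ there is $c_W>0$ such that the following holds for all large $n$. If a statistic $U$ satisfies $\mathbb P(|U-\psi_0|\le W/\sqrt n)\ge1/2$ throughout $\mathcal M$, then for every $\alpha$,*
$$\sup_{P\in\mathcal M}|\mathbb P(\psi_0\le U)-\alpha|\ge c_W\Delta_n .$$

Some condition on $U$ is necessary, since choosing $U=\pm\infty$ by a coin toss gives exact coverage. For fixed $\alpha$, the three bounds above satisfy the condition by Theorem 1. They are therefore rate optimal in this problem.

Below, $\tilde O$ hides powers of $\log n$ and constants depending on $d$ and $f_0$.

**Theorem 3.** *Let $\Psi(f)=\int(1+f)^2$. Fix $P=P_{f_0}\in\mathcal M$ with $\|f_0\|>0$ and $\|f_0\|_v<1/4$. There are deterministic sequences $\beta_n\asymp\Delta_n$ and $\kappa_n$, and a constant $c>0$, such that*
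$$\sqrt2-1\le\kappa_n\le1-c$$
*for large $n$, and the following statements hold.*

*(a) Uniformly in $t$, $F_n(t)=\Phi(t-\beta_n)+\tilde O(n^{-1/5})$.*

*(b) For any refit, with probability $1-\tilde O(n^{-1/5})$,*
$$F_n^\#(t)\ge\Phi(t-\kappa_n\beta_n)-\tilde O(n^{-1/5})\quad\text{for all }t .$$
*Hence $\|F_n^\#-F_n\|_\infty\ge c\Delta_n$ with that probability. For the full refit, the two sides of the display agree up to $\tilde O(n^{-1/5})$.*

*(c) For the full refit and fixed $\alpha\in(0,1)$,*
$$\mathbb P(\psi_0\le U_\alpha)=\alpha+k_n\,\varphi(z_\alpha)\beta_n+\tilde O(n^{-1/5}),$$
*where $k_n=1$ for $U^W$, $k_n=1-\kappa_n$ for $U^t$, and $k_n=1+\kappa_n$ for $U^p$.*

In this example the bootstrap-$t$ bound reduces the leading Wald error by at least 41%, but does not change its order. The percentile-type bound increases it by at least 41%.

## 3. A distribution-free maximal inequality

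**Lemma 1.** *For any $x_1,\dots,x_n\in[0,1]^d$, any $r>0$ and independent uniform signs $\varepsilon_i$,*
$$\mathbb E\sup\Big\{\frac1n\sum_i\varepsilon_if(x_i):\ f\in\mathcal V,\ \frac1n\sum_if(x_i)^2\le r^2\Big\}\le C_d(r\sqrt{\rho_n}+\rho_n).$$

The proof borrows two ideas from discrepancy theory. Following Nikolov [9], it treats one coordinate as time and factorizes the others. It then runs a linear version of the self-balancing walk of Alweiss, Liu and Sawhney [10].

*Proof.* For $d=1$, the $L^2$ entropy of $\mathcal V$ at scale $\delta$ is at most $C/\delta$ under every probability measure [11, Theorem 2.7.5]. Dudley's bound gives $C\sqrt{r/n}$. This is at most $C(r\sqrt{\rho_n}+\rho_n)$, since $1/n=\rho_n^{3/2}$.

Let $d\ge2$. We may assume $\lambda:=\rho_n\le1$, since the supremum is at most $1$.

*Step 1: factorization.* Number the points in decreasing order of their first coordinate. Replace each other coordinate by its rank in decreasing order, breaking ties arbitrarily. Put $m=1+\lceil\log_2n\rceil$ and $k=m^{d-1}$.

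Each rank vector lies in exactly $k$ dyadic boxes of $\{1,\dots,2^{m-1}\}^{d-1}$. Let $v_i$ be the indicator vector of the boxes containing the $i$th rank vector, divided by $\sqrt k$. It is a unit vector.

A product of initial segments of ranks is a disjoint union of at most $k$ dyadic boxes. Let $w$ be $\sqrt k$ times the indicator vector of those boxes. Then for every $t\in[0,1]^d$ there is a pair $(j,w)$ with
$$1\{x_i\ge t\}=1\{i\le j\}\,w^\top v_i\quad\text{for all }i,\qquad |w|\le k.\tag{1}$$
At most $(n+1)^d$ pairs are needed.

*Step 2: a damped walk.* Put $S_0=0$ and
$$u_i=\lambda v_i^\top S_{i-1},\qquad S_i=S_{i-1}+(\varepsilon_i-u_i)v_i=(I-\lambda v_iv_i^\top)S_{i-1}+\varepsilon_iv_i .$$
By induction, $\operatorname{Cov}S_i\preceq\lambda^{-1}I$. Indeed, $\varepsilon_i$ is independent of $S_{i-1}$, so
$$\operatorname{Cov}S_i\preceq\lambda^{-1}(I-\lambda v_iv_i^\top)^2+v_iv_i^\top=\lambda^{-1}I-(1-\lambda)v_iv_i^\top .$$
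Hence $\mathbb Eu_i^2\le\lambda$. Each $w^\top S_j$ is a linear form in the signs with variance at most $k^2/\lambda$, so it is sub-Gaussian with that variance. By (1),
$$\mathbb E\sup_t\Big|\sum_i(\varepsilon_i-u_i)1\{x_i\ge t\}\Big|\le\mathbb E\max_{(j,w)}|w^\top S_j|\le\frac{k}{\sqrt\lambda}\sqrt{2\log(2(n+1)^d)}\le C_d\,n\rho_n .$$
The last step uses $(\log en)^{d-1/2}=n\rho_n^{3/2}$.

*Step 3: conclusion.* Write $\varepsilon_i=u_i+(\varepsilon_i-u_i)$. By Cauchy–Schwarz, the first part contributes at most $r\sqrt\lambda$ to the expected supremum. Each $f\in\mathcal V$ is a signed mixture of orthant indicators with total mass at most one. So the second part contributes at most $C_d\rho_n$. ∎

The next lemma follows by the standard localization argument [12].

**Lemma 2.** *For every $P$ and $s\ge\rho_n$, with probability at least $1-2e^{-ns}$,*
$$|(\tilde P-P)f|\le C_d(\|f\|_P\sqrt s+s)\quad\text{for all }f\in\mathcal V,\ \tilde P\in\{P_n,P_n^\#\}.\tag{2}$$

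*Proof.* Let $\mathcal F=\{f\in\mathcal V:Pf^2\le s\}$, and let $\mathcal R$ be its expected Rademacher average. Symmetrization and contraction give $\mathbb E\sup_{\mathcal F}P_nf^2\le s+8\mathcal R$. Apply Lemma 1 given the sample, and then Jensen's inequality:
$$\mathcal R\le C\big(\sqrt{\rho_n(s+8\mathcal R)}+\rho_n\big).$$
Thus $\mathcal R\le Cs$.

Let $Z=\sup_{\mathcal F}|(P_n-P)f|$, so that $\mathbb EZ\le2\mathcal R$. Talagrand's inequality [12, Theorem 2.1] gives $Z\le C(\mathcal R+\sqrt{sx/n}+x/n)$ with probability at least $1-e^{-x}$. Taking $x=ns$ gives $Z\le Cs$. If $\|f\|_P>\sqrt s$, apply this bound to $\sqrt s f/\|f\|_P\in\mathcal F$. This proves (2) for $P_n$.

On the same event, (2) for $f^2\in\mathcal V$ gives $P_nf^2\le C(Pf^2+s)$. Now apply the result just proved conditionally on the data, with $P_n$ in place of $P$. With conditional probability at least $1-e^{-ns}$,
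$$|(P_n^\#-P_n)f|\le C(\|f\|_{P_n}\sqrt s+s)\quad\text{for all }f\in\mathcal V .$$
Combining these bounds proves (2) for $P_n^\#$. ∎

*Remark.* Coordinates with finitely many values need not be counted in $d$: apply Lemma 1 to each slice and use that $n\rho_n$ increases with $n$. For the average treatment effect in [1], Theorem 1 therefore holds with $d$ equal to the number of covariates.

## 4. Proof of Theorem 1

**(a)** Work on the event (2). By (A), for all $\theta$,
$$|\tilde P\ell_\theta-\mathcal E(\theta)|\le C\big(\sqrt{s\,\mathcal E(\theta)}+s\big)\le\tfrac12\mathcal E(\theta)+Cs.\tag{3}$$
By (H1), $P_n\ell_{\theta_n}\le s$ and $P_n\ell_{\theta_n^*}\le2s$. So (3) bounds both excess risks by $Cs$. Then (3) gives $P_n^\#\ell_{\theta_n}\le Cs$. By (H1), the same bound holds for $P_n^\#\ell_{\theta_n^\#}$ and $P_n^\#\ell_{\theta_n^{\#*}}$. By (3), their excess risks are also at most $Cs$.

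For every $\theta$ we have the identity
$$\Psi(\theta)-\psi_0-\tilde PD_0=(\tilde P-P)(D_\theta-D_0)+[\Psi(\theta)-\psi_0+PD_\theta]-\tilde PD_\theta .$$
Apply it to $(\theta_n^*,P_n)$ and to $(\theta_n^{\#*},P_n^\#)$. The left sides are $R_n$ and $R_n+R_n^\#$. The three terms on the right are $O(s)$ by (2), (A) and (H2).

**(b)** We may assume that $\eta$ is below a small constant. Since $s\ge n^{-2/3}$, we have $\sqrt s\le\eta$, $n^{-1/2}\le\eta$ and $e^{-ns}\le\eta^2$. So the event $\Omega$ on which (2), (H1) and (H2) hold has probability at least $1-3\eta^2$.

Let $\hat\sigma^2=\operatorname{Var}_{P_n}D_0$. On $\Omega$, apply (2) to $D_\theta^2$ and $D_0$, and use $|PD_\theta^2-\sigma^2|\le2B\|D_\theta-D_0\|_P$. This gives
$$|\sigma_n-\sigma|+|\sigma_n^\#-\sigma|+|\hat\sigma-\sigma|\le C\sqrt s.\tag{4}$$
Put $Y=\sqrt nP_nD_0/\sigma$ and $Y^\#=\sqrt n(P_n^\#-P_n)D_0/\hat\sigma$. On $\Omega$,
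$$T_n=\frac{\sigma}{\sigma_n}\Big(Y+\frac{\sqrt nR_n}{\sigma}\Big),\qquad T_n^\#=\frac{\hat\sigma}{\sigma_n^\#}\Big(Y^\#+\frac{\sqrt nR_n^\#}{\hat\sigma}\Big).\tag{5}$$
By Berry–Esseen, the distribution function of $Y$ is within $C/\sqrt n$ of $\Phi$. The same holds conditionally for $Y^\#$ whenever $\hat\sigma\ge\sigma/2$. Also,
$$\sup_t|\Phi(ut+v)-\Phi(t)|\le C(|u-1|+|v|)\qquad(u\ge\tfrac12).\tag{6}$$
Part (a) and (4)–(6) give $\|F_n-\Phi\|_\infty\le C\eta$.

By Markov's inequality, $\mathbb P(\Omega^c\mid\text{data})\le\eta$ except with probability $3\eta$. For such data $\hat\sigma\ge\sigma/2$, and the same argument gives $\|F_n^\#-\Phi\|_\infty\le C\eta$. This implies $|\Phi(q_\alpha)-\alpha|\le C\eta$ for all $\alpha$.

On $\Omega$, the three coverage events are
$$\{\Phi(-T_n)\le\alpha\},\qquad\{\Phi(T_n)\ge\Phi(q_{1-\alpha})\},\qquad\{\Phi(-T_n)\le\Phi(q_\alpha)\}.$$
Both $\Phi(T_n)$ and $\Phi(-T_n)$ are within $C\eta$ of uniform in Kolmogorov distance. The coverage bounds follow, with weak or strict inequalities.

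**(c)** Apply Lemma 2 to the full sample and to each training and validation sample. For a sample of size $n'$, use the level $n\rho_n/n'\in[\rho_{n'},2V\rho_n]$. With the stated probability, (3) then holds for all these samples with $s=O(\rho_n)$.

Choose $k_0$ with $\theta_0\in\Theta_{k_0}$. Its training fits have nonpositive excess training risk. By (3), they have $\mathcal E\le C\rho_n$, and hence excess validation risk at most $C\rho_n$.

The cross-validated excess risk of $\hat k$ is no larger than that of $k_0$. By (3) on the validation samples, some training fit $\theta'\in\Theta_{\hat k}$ has $\mathcal E(\theta')\le C\rho_n$. By (3) on the full sample, $P_n\ell_{\theta_n}\le P_n\ell_{\theta'}\le C\rho_n$. ∎

## 5. Two lemmas on density models

**Lemma 3.** *If $\Psi$ is smooth, then (A) holds uniformly on $\mathcal M$, and $\sigma^2\ge\|\dot\Psi_{f_0}\|^2/2$. Suppose also that $\|\dot\Psi_{f_0}\|\ge c>0$. Then for large $n$, on the event (2) with $s=\rho_n$, both targeting steps have $|t|\le C\sqrt{\rho_n}$, and (H1)–(H2) hold with $s=C\rho_n$.*

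*Proof.* Here $\mathcal E(f)=\|f-f_0\|^2$, and all densities lie in $[\frac12,\frac32]$. The maps $f\mapsto L_f$ and $f\mapsto D_f$ on $\Theta$ are Lipschitz in $L^2$ and bounded in $\|\cdot\|_v$. Since the gradient is Lipschitz,
$$\Psi(f)-\psi_0+PD_f=\Psi(f)-\Psi(f_0)-\langle\dot\Psi_f,f-f_0\rangle=O(\|f-f_0\|^2).$$
This proves (A). The variance bound follows from
$$\tfrac12\|h\|^2\le\operatorname{Var}_Ph\le\tfrac32\|h\|^2\qquad(h\in\mathbb H).\tag{7}$$

Condition (H1) holds with $s=1/n\le\rho_n$. By Theorem 1(a), $f_n$ and $f_n^*$ are within $C\sqrt{\rho_n}$ of $f_0$. Thus $\|\dot\Psi_{f_n}\|\ge c/2$ and $|t|\le C\sqrt{\rho_n}<t_0$. The minimizing $t$ is interior, so
$$(P_n-P_{f_n^*})\dot\Psi_{f_n}=0.\tag{8}$$
Put $g=\dot\Psi_{f_n^*}-\dot\Psi_{f_n}$. Then $\|g\|\le C\sqrt{\rho_n}$ and $\|g\|_v\le C$. By (8) and (2),
$$P_nD_{f_n^*}=(P_n-P)g+\langle f_0-f_n^*,g\rangle=O(\rho_n).$$
The bootstrap case is identical. ∎

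Put $H(\delta)=\delta^{-1}\log^\gamma(1/\delta)$. We use two external results.

- The operator $T:L^2[0,1]^d\to C[0,1]^d$ given by $Tg(t)=\int_{[0,t]}g$ has entropy numbers $e_k(T)\asymp k^{-1}(\log k)^\gamma$. Equivalently, the image of the unit ball has metric entropy of order $H(\delta)$. This is classical for $d=1$, and is [8, Theorem 1.2] for $d\ge2$. The planar case goes back to Talagrand and Kuelbs–Li, and the upper bound to Dunker, Kühn, Lifshits and Linde.
- For an operator defined on a Hilbert space, the metric entropies of the operator and its adjoint agree up to universal factors in the value and the scale (Artstein, Milman and Szarek [13]).

Since $T^*\mu(x)=\mu([x,\mathbf 1])$, the image of the unit ball under $T^*$ is $\mathcal V$ after reflecting the cube. The covering numbers of $\mathcal V$ therefore satisfy
$$\log N(\delta,\mathcal V,\|\cdot\|)\asymp H(\delta)\qquad(\delta\to0).\tag{9}$$

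**Lemma 4.** *There are $A\ge1$ and $c_0,\delta_0>0$ with the following property. For each $\delta\le\delta_0$ there is a set $\mathcal S_\delta\subset\frac18\mathcal V_0$ of even size at least $2e^{c_0H(\delta)}$. Its elements vanish on $\{x_1<\frac12\}$, are at mutual distance at least $\delta$, and satisfy $\delta/2\le\|h\|\le A\delta$.*

*Proof.* We pass from global to local packings as in Yang and Barron [14]. By (9), for small $u$ the set $\mathcal V$ contains $e^{cH(u)}$ points at mutual distance at least $2u$. It is covered by $e^{CH(u)/A_0}$ balls of radius $A_0u$. For a large constant $A_0$, one ball contains $e^{cH(u)/2}$ of the points. A fraction at least $u/3$ of these have integrals in one interval of length $u$. Keep only those.

Subtract one of these functions from all of them, and then subtract the means. This gives a $u$-separated subset of $4\mathcal V_0$ with norms at most $2A_0u$. Replace each $h$ by
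$$\tfrac1{32}\,h(2x_1-1,x_2,\dots,x_d)\,1\{x_1\ge\tfrac12\}.$$
This divides variation norms by $32$ and $L^2$ norms by $32\sqrt2$. Take $u=32\sqrt2\,\delta$. At most one element has norm below $\delta/2$. Delete it, and delete one more if needed for parity. ∎

## 6. Proof of Theorem 2

We split each packing into two halves that the data cannot distinguish, and let $\Psi$ take opposite values on them. We then use Le Cam's method of two mixtures.

**Step 1: splitting the packings.** Put $\delta_m=\delta_0(3A+3)^{-m}$ and $\mathcal S_m=\mathcal S_{\delta_m}$. Write $|\mathcal S_m|=2N_m$, and let
$$n_m=\lfloor c_0H(\delta_m)/(2A^2\delta_m^2)\rfloor .$$
Let $\Lambda_h=\prod_{i\le n}(1+h(O_i))$, and let $\mathbb E_0$ denote expectation under uniform sampling. For $h\in\mathcal S_m$ and $n=n_m$,
$$\mathbb E_0\Lambda_h^2=(1+\|h\|^2)^n\le N_m^{1/2}.$$

Pair the elements of $\mathcal S_m$. Independently in each pair, assign the signs $+$ and $-$ in random order. Let $\Lambda^\pm$ be the average of $\Lambda_h$ over the elements of each sign. Averaging over the assignment removes the cross terms between pairs. So some assignment satisfies
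$$\mathbb E_0(\Lambda^+-\Lambda^-)^2\le N_m^{-2}\cdot N_m\cdot4N_m^{1/2}=4N_m^{-1/2}.\tag{10}$$
Fix such an assignment $\operatorname{sgn}(h)$ for each $m$. Taking conditional expectations shows that (10) holds for all $n\le n_m$.

**Step 2: the functional.** Let $a(x)=\sqrt2\,(1_{[0,1/4)}-1_{[1/4,1/2)})(x_1)$. Then $a\in\mathbb H$, $\|a\|=1$, and $ah=0$ for every packing element $h$. Fix a $C^\infty$ function $\omega$ with $\omega(0)=1$ and $\omega=0$ on $[1/64,\infty)$. With $g=f-\langle a,f\rangle a$, define
$$\Psi(f)=\langle a,f\rangle+\sum_m\sum_{h\in\mathcal S_m}\operatorname{sgn}(h)\,\delta_m^2\,\omega\big(\|g-h\|^2/\delta_m^2\big).$$

The summands are supported on the balls $\|g-h\|\le\delta_m/8$, and these balls are disjoint. Within one level this follows from separation. Across levels it holds because the level-$m$ balls lie in $\{3\delta_m/8\le\|g\|\le(A+1)\delta_m\}$, while $(A+1)\delta_{m+1}=\delta_m/3$.

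The gradient of a summand is $\pm2\omega'(\|g-h\|^2/\delta_m^2)(g-h)$. It has norm $O(\delta_m)$ and a Lipschitz constant independent of $m$ and $h$. The series and its gradient series therefore converge uniformly. At any two points at most two summands are active, so $\dot\Psi$ is Lipschitz.

At each $f$, the gradient $\dot\Psi_f$ is $a$ plus at most one such term. That term is orthogonal to $a$ and has bounded variation norm for $f\in\Theta$. Hence $\Psi$ is smooth and $\|\dot\Psi_f\|\ge1$. Lemma 3 gives (A) and $\sigma^2\ge1/2$ on $\mathcal M$.

**Step 3: the mixtures.** For large $n$, let $m$ be least with $n_m\ge n$, and put $\tau=\delta_m^2$. The ratios $n_m/n_{m-1}$ are bounded for large $m$, so $n\asymp\delta_m^{-3}\log^\gamma(1/\delta_m)$. Hence $\tau\asymp\rho_n$ and $\log N_m\ge cn\rho_n$.

Put $w=(W+1)/\sqrt n$. For $|y|\le w$ and $h\in\mathcal S_m$, the distribution $P_{ya+h}$ lies in $\mathcal M$. It has
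$$\psi_0=y+\operatorname{sgn}(h)\tau,\qquad D_0=a-y .$$
Let $\mathbb P_y^\pm$ be the uniform mixture of the laws $P_{ya+h}^{\otimes n}$ over the $h$ of each sign. Since $ah=0$, its density is $\Lambda_{ya}\Lambda^\pm$. By Cauchy–Schwarz and (10),
$$\operatorname{TV}(\mathbb P_y^+,\mathbb P_y^-)\le e^{ny^2/2}N_m^{-1/4}\le C_We^{-cn\rho_n}.\tag{11}$$

**Step 4: proof of (a).** Take $y=0$. If $|\hat\psi-\psi_0-P_nD_0|<\tau$, then $\hat\psi-P_na$ has sign $\operatorname{sgn}(h)$. By (11), every test of this sign has average error probability at least $\frac12-o(1)$. This proves (a).

**Step 5: proof of (b).** Let $\epsilon$ be the supremum in (b). Both $\mathbb P_y^+(U\ge y+\tau)$ and $\mathbb P_y^-(U\ge y-\tau)$ are averages of coverage probabilities, so both are within $\epsilon$ of $\alpha$. By (11),
$$\mathbb P_y^+(|U-y|<\tau)\le2\epsilon+C_We^{-cn\rho_n}\qquad(|y|\le w).\tag{12}$$

Under each $P_h$, the function $a$ has mean $0$ and variance $1$. By Chebyshev's inequality and the hypothesis on $U$, the event
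$$G=\Big\{|U|\le W/\sqrt n+\tau,\quad \Big|\sum_ia(O_i)\Big|\le2\sqrt n\Big\}$$
has $\mathbb P_0^+(G)\ge1/4$.

We have $a^2\le2$, and $\log(1+x)\ge x-x^2$ for $|x|\le\frac12$. So on $G$, for large $n$ and all $|y|\le w$,
$$\Lambda_{ya}\ge c_W':=\exp\big(-2(W+1)-2(W+1)^2\big).$$
Also $(U-\tau,U+\tau)\subset[-w,w]$ on $G$, because $2\tau\le n^{-1/2}$ for large $n$. By Fubini's theorem,
$$\int_{-w}^w\mathbb P_y^+(|U-y|<\tau)\,dy=\mathbb E_0^+\int_{-w}^w\Lambda_{ya}1\{|U-y|<\tau\}\,dy\ge\frac{c_W'\tau}{2},$$
where $\mathbb E_0^+$ is expectation under $\mathbb P_0^+$. Comparing with (12) gives
$$\epsilon\ge\frac{c_W'\tau}{8w}-C_We^{-cn\rho_n}\ge c_W\Delta_n .\qquad∎$$

## 7. Proof of Theorem 3

The main point is that $P_n^\#-P$ has about twice the covariance of $P_n-P$. The bootstrap therefore estimates the difference between the biases at sample sizes $n/2$ and $n$. A similar doubling underlies the failure of the bootstrap in cube-root problems [15].

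### 7.1 A variational formula for the remainder

Let $K=\frac14\mathcal V_0-f_0$ and $r_0=\frac14-\|f_0\|_v>0$. Then $K$ is convex and $r_0\mathcal V_0\subset K\subset\mathcal V_0$. For a linear functional $\xi$ bounded on $\mathcal V_0$, put
$$M_t(\xi)=\sup_{h\in tK}\{2\xi(h)-\|h\|^2\},\qquad M=M_1 .$$
By convexity of $K$, the map $t\mapsto M_t(\xi)$ is concave on $[0,\infty)$ and vanishes at $0$. By scaling, $M_t(\xi)=t^2M(\xi/t)$.

Identify $u\in\mathbb H$ with the functional $\langle u,\cdot\rangle$. We claim that
$$\big|\sqrt{M(\xi+u)}-\sqrt{M(\xi)}\big|\le\|u\|.\tag{13}$$
Put $m=\sqrt{M(\xi)}$. By symmetry it suffices to show, for $h\in K$, that
$$2\xi(h)+2\|u\|\|h\|-\|h\|^2\le(m+\|u\|)^2 .$$
This is immediate if $\|h\|\le m$. Otherwise, test the definition of $M$ at $th\in K$ with $t=m/\|h\|$, or let $t\downarrow0$ if $m=0$. This gives $\xi(h)\le m\|h\|$, and the claim follows by completing the square.

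Now work on the event (2) with $s=\rho_n$. There, $\xi=\tilde P-P$ satisfies
$$M(\xi)\le C\rho_n.\tag{14}$$
Let $f$ be the fit or refit belonging to $\tilde P$, and let $f^*$ be its update. Since $\dot\Psi_f=2f$, Lemma 3 gives $f^*=(1+2t)f$ with $|t|\le C\sqrt{\rho_n}$. Equation (8) then gives $\tilde PD_{f^*}=0$.

The identity $\Psi(g)+\tilde PD_g=1-\tilde PL_g$ holds for all $g\in\Theta$. With $h^*=f^*-f_0$, it yields
$$\Psi(f^*)-\psi_0-\tilde PD_0=-\tilde P\ell_{f^*}=2\xi(h^*)-\|h^*\|^2 .$$
We have $h^*\in K+C\sqrt{\rho_n}\,\mathcal V_0\subset(1+C'\sqrt{\rho_n})K$. By concavity of $M_t$, the displayed quantity is at most $(1+C'\sqrt{\rho_n})M(\xi)$. For the original fit and the full refit it is at least $M(\xi)-1/n$, because targeting does not increase the empirical risk. Using (14), we obtain
$$R_n=M(P_n-P)+\tilde O(1/n),\qquad R_n+R_n^\#\le M(P_n^\#-P)+\tilde O(1/n).\tag{15}$$
For the full refit, the second relation is an equality up to $\tilde O(1/n)$.

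### 7.2 Gaussian approximation

For $j\in\mathbb N_0^d$, let $\mathcal H_j$ be the set of orthonormal tensor Haar functions of level $j$. In each coordinate, level $0$ is the constant function and level $i\ge1$ has $2^{i-1}$ functions. With $|j|=\sum j_i$, we have $|\mathcal H_j|\le2^{|j|}$ and $\|\chi\|_\infty\le2^{|j|/2}$ for $\chi\in\mathcal H_j$.

An orthant indicator has at most one nonzero coefficient in $\mathcal H_j$, of size at most $2^{-|j|/2}$. Hence
$$\sum_{\chi\in\mathcal H_j}|\langle h,\chi\rangle|\le2^{-|j|/2}\qquad(h\in\mathcal V).\tag{16}$$

Let $(\mathbb G\chi)$ be a centered Gaussian family with covariance $\operatorname{Cov}_P(\chi,\chi')$. Then $\mathbb E\max_{\mathcal H_j}|\mathbb G\chi|\le C\sqrt{1+|j|}$. By (16), the series $\mathbb Gh=\sum_\chi\langle h,\chi\rangle\mathbb G\chi$ converges uniformly on $\mathcal V_0$ almost surely. Define
$$b_x=\mathbb E\,M(\mathbb G/\sqrt x)\qquad(x>0).$$

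**Lemma 5.** *With probability $1-\tilde O(n^{-2/5})$,*
$$M(P_n-P)=b_n+\tilde O(n^{-7/10}),\qquad M(P_n^\#-P)=b_{n/2}+\tilde O(n^{-7/10}).$$

*Proof. Step 1: truncation.* Put $J=\lceil\frac25\log_2n\rceil$ and $J'=\lceil\log_2n\rceil$. Let $\Pi$ project onto the levels $1\le|j|\le J$. Let $\Pi'$ project onto the levels with $\max_ij_i\le J'$; it averages over grid cubes of side $2^{-J'}$.

For any fixed family of $n^{O(1)}$ bounded functions $g$, with probability $1-O(1/n)$ every member satisfies
$$|(\tilde P-P)g|\le C\Big(\|g\|_P\sqrt{\frac{\log n}{n}}+\|g\|_\infty\frac{\log n}{n}\Big).\tag{17}$$
This follows from Bernstein's inequality for $g$ and $g^2$ under $P$, and then for $g$ under $P_n$. Apply (17) to the Haar functions in the range of $\Pi'$, and to the indicators of the coordinate grid slabs of width $2^{-J'}$.

An orthant indicator differs from its $\Pi'$-average only on $d$ such slabs, and by at most $1$. Each slab has mass $\tilde O(1/n)$ under $P$ and $\tilde P$. Hence $(\tilde P-P)(h-\Pi'h)=\tilde O(1/n)$ uniformly on $\mathcal V_0$. By (16) and (17),
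$$\sup_{h\in\mathcal V_0}|(\tilde P-P)(h-\Pi h)|\le\tilde O(1/n)+C\sum_{\substack{|j|>J\\ \max j_i\le J'}}\Big(2^{-|j|/2}\sqrt{\frac{\log n}{n}}+\frac{\log n}{n}\Big)=\tilde O(n^{-7/10}).$$
Similarly, (16) gives $n^{-1/2}\,\mathbb E\sup_{\mathcal V_0}|\mathbb G(h-\Pi h)|=\tilde O(n^{-7/10})$.

Since $|M(\xi)-M(\xi')|\le2\sup_{\mathcal V_0}|\xi-\xi'|$, we may compose all the functionals in the lemma with $\Pi$, at a cost of $\tilde O(n^{-7/10})$.

*Step 2: coupling.* Let $\boldsymbol\chi$ be the vector of the $N$ retained Haar functions. Both $N$ and $\sup_x|\boldsymbol\chi(x)|^2$ are $\tilde O(n^{2/5})$. Put
$$X=\sqrt n(P_n-P)\boldsymbol\chi,\qquad X^\#=\sqrt n(P_n^\#-P_n)\boldsymbol\chi .$$
Let $\Sigma$ and $\hat\Sigma$ be the covariance matrices of $\boldsymbol\chi$ under $P$ and $P_n$. By (7), $\frac12I\preceq\Sigma\preceq\frac32I$. Let $Z,Z'\sim N(0,\Sigma)$ be independent of each other and of the data.

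Let $W_2$ be the quadratic Wasserstein distance. Zhai [16, Theorem 1.1] proved the following. For $n$ i.i.d. centered vectors in $\mathbb R^N$ of norm at most $b$, their sum divided by $\sqrt n$ is within $5\sqrt N\,b(1+\log n)/\sqrt n$ in $W_2$ of the Gaussian with the same covariance.

Therefore $W_2(X,Z)=\tilde O(n^{-1/10})$. Given the data, the same bound holds between $X^\#$ and $N(0,\hat\Sigma)$. Moreover, in Frobenius norm,
$$\mathbb E\,W_2^2\big(N(0,\hat\Sigma),N(0,\Sigma)\big)\le\mathbb E\|\hat\Sigma^{1/2}-\Sigma^{1/2}\|_F^2\le2\,\mathbb E\|\hat\Sigma-\Sigma\|_F^2\le\frac{C\sup|\boldsymbol\chi|^4}{n}=\tilde O(n^{-1/5}).$$
For the second inequality, let $u$ and $v$ be eigenvectors of $\hat\Sigma^{1/2}$ and $\Sigma^{1/2}$, with eigenvalues $\lambda\ge0$ and $\lambda'\ge2^{-1/2}$. Then $u^\top(\hat\Sigma-\Sigma)v=(\lambda+\lambda')\,u^\top(\hat\Sigma^{1/2}-\Sigma^{1/2})v$. Square this and sum over orthonormal eigenbases.

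Coupling conditionally on the data gives $W_2(X+X^\#,X+Z')=\tilde O(n^{-1/10})$. Also $W_2(X+Z',Z+Z')\le W_2(X,Z)$. Hence
$$W_2(X,Z)+W_2(X+X^\#,\sqrt2Z)=\tilde O(n^{-1/10}).\tag{18}$$

*Step 3: concentration.* For $x\in\mathbb R^N$, put $\Gamma(x)=\{nM(x^\top\boldsymbol\chi/\sqrt n)\}^{1/2}$. By (13), $\Gamma$ is $1$-Lipschitz. Let $m_1^2=\mathbb E\Gamma(Z)^2$.

Gaussian concentration gives $|\Gamma(Z)-\mathbb E\Gamma(Z)|\le n^{1/10}$ except with probability $2e^{-cn^{1/5}}$. Also $0\le m_1-\mathbb E\Gamma(Z)\le(\operatorname{Var}\Gamma(Z))^{1/2}\le C$. By (18) and Markov's inequality,
$$|\Gamma(X)-m_1|\le3n^{1/10}$$
with probability $1-\tilde O(n^{-2/5})$.

By (14) and Step 1, $\Gamma(X)=\tilde O(n^{1/6})$ with probability $1-O(1/n)$. So $|\Gamma(X)^2-m_1^2|/n=\tilde O(n^{-11/15})$. Since $11/15>7/10$, Step 1 now gives the first assertion.

The second follows in the same way with $X+X^\#$ and $\sqrt2Z$, because $\mathbb EM(\sqrt2\,\mathbb G/\sqrt n)=b_{n/2}$. ∎

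### 7.3 The size of the two biases

Lemma 5 and (14) give $b_n\le C\rho_n$ for large $n$.

For the reverse bound, use the packing $r_0\mathcal S_\delta\subset K$. By (7) and Sudakov's minoration,
$$b_n\ge c\,\delta\sqrt{H(\delta)/n}-C\delta^2 .$$
Take $\delta=c_1\sqrt{\rho_n}$ with $c_1\le1$. Then $H(\delta)\ge c\,n\rho_n/c_1$ for large $n$, so $b_n\ge(c\sqrt{c_1}-Cc_1^2)\rho_n$. A small fixed $c_1$ gives
$$b_n\asymp\rho_n.\tag{19}$$

Define
$$\beta_n=\sqrt n\,b_n/\sigma,\qquad \kappa_n=b_{n/2}/b_n-1 .$$
The function $g(t)=\mathbb EM_t(\mathbb G/\sqrt n)=t^2b_{t^2n}$ is concave, with $g(0)=0$. It satisfies $g(1)=b_n$ and $2g(2^{-1/2})=b_{n/2}$. Concavity gives $g(2^{-1/2})\ge2^{-1/2}g(1)$, so $\kappa_n\ge\sqrt2-1$.

By (19), $g(t)\ge ct^{2/3}\rho_n$ for all integers $t\ge1$ and all large $n$. So there is a fixed integer $t_1\ge2$ with $g(t_1)\ge2g(1)$ for all large $n$. By concavity,
$$\frac{g(1)-g(2^{-1/2})}{1-2^{-1/2}}\ge\frac{g(t_1)-g(1)}{t_1-1}\ge\frac{g(1)}{t_1-1}.$$
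Thus $1-\kappa_n=2\{g(1)-g(2^{-1/2})\}/g(1)\ge c$.

### 7.4 Conclusion

By (15) and Lemma 5, with probability $1-\tilde O(n^{-2/5})$,
$$\frac{\sqrt nR_n}{\sigma}=\beta_n+\tilde O(n^{-1/5}),\qquad \frac{\sqrt nR_n^\#}{\sigma}\le\kappa_n\beta_n+\tilde O(n^{-1/5}),$$
with equality in the second relation for the full refit. We may include (4) in this event, with right side $\tilde O(n^{-1/3})$.

By Markov's inequality, the event has conditional probability $1-\tilde O(n^{-1/5})$, outside a set of data of probability $\tilde O(n^{-1/5})$. Now (5), (6) and Berry–Esseen give (a) and the display in (b). Evaluating both at $t=0$ gives
$$F_n^\#(0)-F_n(0)\ge c(1-\kappa_n)\beta_n-\tilde O(n^{-1/5})\ge c'\Delta_n .$$

For the full refit and fixed $\alpha$, part (b) gives $q_\alpha=z_\alpha+\kappa_n\beta_n+\tilde O(n^{-1/5})$ with probability $1-\tilde O(n^{-1/5})$. The three coverage events are $\{T_n\ge-z_\alpha\}$, $\{T_n\ge q_{1-\alpha}\}$ and $\{T_n\ge-q_\alpha\}$. By (a), each has probability $\Phi(z_\alpha+k_n\beta_n)+\tilde O(n^{-1/5})$ with the stated $k_n$. Since $\beta_n^2=\tilde O(n^{-1/3})$, a Taylor expansion gives (c). ∎

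*Remark.* The product of $1+\kappa_{2^i}$ over $i\le m$ telescopes to $b_1/b_{2^m}$. By (19), its $m$th root tends to $2^{2/3}$. So the only possible limit of $\kappa_n$ is $2^{2/3}-1\approx0.587$. I have not proved that the limit exists.
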